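\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,amsthm,algorithm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\rt}[1]{\textnormal{\textsc{#1}}}

\title{Optimal rates for prediction with limited expert advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learner sees $m\ge2$ of $K$ experts in each of $T$ i.i.d.\ training rounds, and must then predict almost as well as the best expert. For Lipschitz and strongly convex losses, Saad and Blanchard obtained excess risk $\mathcal O((K/m)^2\log(KT/\delta)/T)$ with probability $1-\delta$. We show that the minimax rate is $((K/m)\log(1/\delta)+\log K)/T$. It is attained for every bounded exp-concave loss by the average of two experts, found by a knockout tournament that knows neither $\delta$ nor the constants of the loss. We then determine, up to absolute constants, the number of rounds needed for every profile of risk gaps, every accuracy and confidence, and every $m\ge2$. In particular, the optimal total number of queries is $\log(1/\delta)$ times a sum of inverse gaps, with no further logarithm, and two queries per round suffice to achieve it.
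\end{abstract}

\section{Introduction and setting}

We work in the model of Saad and Blanchard \cite{SB21}. A target $Y\in\mathcal Y$ and forecasts $F_1,\dots,F_K$, with values in a convex set $\mathcal X$, have an unknown joint distribution. Given a known loss $l$, the risk of a forecast $F$ is $R(F)=\EE[l(F,Y)]$. Training lasts $T$ rounds. In each round the learner selects at most $m$ experts, using its past observations. It then sees the target and the selected forecasts in a fresh copy of $(Y,F_1,\dots,F_K)$. At the end it returns a convex combination $\hat F$ of at most $p$ experts. The aim is to make $R(\hat F)-R^*$ small with high probability, where $R^*=\min_kR(F_k)$. In the \emph{budgeted setting}, the only constraint is a bound $Q$ on the total number of queries.

It is shown in \cite{SB21} that a rate $1/T$ is impossible if $m=1$ or $p=1$. For $m=p=2$, that paper proves a bound of order $K^2\log(KT/\delta)/T$, and for larger $m$ it replaces $K^2$ by $(K/m)^2$. The square arises because all pairs of experts are compared. Here we find the optimal bounds in the whole range $m,p\ge2$.

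Let $[K]=\{1,\dots,K\}$ and $\Delta_k=R(F_k)-R^*$. For the analysis only, we number the experts so that $0=\Delta_1\le\dots\le\Delta_K$. Let $B$ be the scale of the loss, defined in Assumption~\ref{ass} below, and let $\Delta_+$ be the smallest positive gap ($\Delta_+=B$ if there is none). For an accuracy $\epsilon\ge0$, put
\begin{equation}\label{eq:T}
g_k=\max\{\Delta_k,\Delta_+,\epsilon\},\qquad
\cT_m(g,\delta)=\frac{\log(1/\delta)}{m}\sum_{k=1}^K\frac B{g_k}+\max_{k\in[K]}\frac{B\log(k/\delta)}{g_k}.
\end{equation}
Our results are as follows. All the algorithms return the average of two experts.
\begin{itemize}
\item In Section~\ref{sec:full} we give a \emph{full information} rule that selects a pair of experts. Its guarantee can be iterated: pairs selected by the rule can be fed back into it at an arbitrarily small loss in curvature.
\item In Section~\ref{sec:ko} we iterate it to obtain the \emph{instance independent} bound of order $B((K/m)\log(1/\delta)+\log K)/T$ for all $2\le m\le K$.
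\item In Section~\ref{sec:gap} we prove the \emph{instance dependent} bound: $\mathcal O(\cT_m(g,\delta))$ rounds suffice for excess risk $\epsilon$, without knowledge of $\epsilon$ or of the gaps. The budgeted setting follows.
\item In Section~\ref{sec:low} we prove matching \emph{lower bounds}, which hold even for $p=K$.
\end{itemize}

Write $J(z,z',y)=\frac12l(z,y)+\frac12l(z',y)-l(\frac{z+z'}2,y)$. We use the following condition, whose second part comes from \cite{SB23}.
\begin{assumption}\label{ass}
For all $z,z'\in\mathcal X$ and $y\in\mathcal Y$,
\[
|l(z,y)-l(z',y)|\le B\qquad\text{and}\qquad (l(z,y)-l(z',y))^2\le B\,J(z,z',y).
\]
\end{assumption}

\noindent\textbf{Remarks.} The $L$-Lipschitz and $\rho$-strongly convex losses of \cite{SB21} satisfy Assumption~\ref{ass} with the value $B=8L^2/\rho^2$ used there. So do all bounded exp-concave losses, and the squared loss on $[0,1]$ does with $B=16$ (Lemma~\ref{lem:loss}). The letter $C$ denotes absolute constants that may change from line to line.

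\section{Discussion of related work}

\textbf{Limited advice:} Besides the worst-case bounds above, \cite{SB21} contains instance dependent bounds, which we compare with ours in Section~\ref{sec:gap}. For general bounded losses, \cite{Seldin} obtains cumulative regret $\sqrt{(K/m)T\log K}$. For bounded exp-concave losses, Saad and Blanchard \cite{SB23} obtain cumulative regret $\mathcal O((K/m)\log(K/\delta))$ on individual sequences, and a lower bound $\Omega(K/m)$. (For $m=2$ their upper bound lets the observed experts differ from the played ones.) Returning the pair played in a random round gives \emph{expected} excess risk $\mathcal O((K/m)\log(K)/T)$ in our model, which is the best earlier dependence on $K$ that we know of. This does not imply a deviation bound, because excess risks can be negative \cite{Audibert}. Averaging over the rounds instead uses up to $K$ experts. Theorem~\ref{thm:ko} gives the deviation bound with two experts, and it removes the multiplicative $\log K$ even in expectation.

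\textbf{Aggregation with full information:} For $m=K$ the optimal rate is $\log(K/\delta)/T$ \cite{Tsybakov,Audibert,LR}, and two experts suffice \cite{Audibert,GL,SB21,KRV}. Our criterion $E_c$ is the $Q$-aggregation criterion \cite{DRZ,LR} restricted to midpoints. Lemma~\ref{lem:exch} is a discrete relative of the offset inequalities behind the star and midpoint estimators \cite{Audibert,KRV}. Selecting a predictor through pairwise tests is also classical; see for instance \cite{LM}. For the squared loss, $Q$-aggregation is known to adapt to the gaps \cite{MVZ} and to have nonpositive excess risk with exponentially high probability \cite{HRW}. The second term of \eqref{eq:T} is a bound of this kind.

\textbf{Best arm identification:} Making comparisons more accurate from one elimination stage to the next is the standard way to avoid a factor $\log K$ \cite{FRPU,EMM,FOPS}. Elimination against an approximately best arm is taken from \cite{KKS}, and finding a pivot in a random subsample goes back to \cite{FR}. Identification with simultaneous queries is studied in \cite{SBV}. Identification requires inverse squared gaps in general. For Gaussian arms in the fixed confidence setting, it also requires the gap entropy term conjectured in \cite{CL16} and recently established in \cite{AKL,YZZ}. Neither appears in \eqref{eq:T}.

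\section{The full information case}\label{sec:full}

A \emph{pair} is an element $P=(i,j)$ of $[K]^2$, where $i=j$ is allowed. Define
\[
F_P=\frac{F_i+F_j}2,\qquad \Delta(P)=\frac{\Delta_i+\Delta_j}2,\qquad D(P)=D_{ij}=\EE[J(F_i,F_j,Y)]\ge0,
\]
and, for a \emph{level} $c\in[0,1]$,
\[
E_c(P)=\Delta(P)-cD(P).
\]
Then $E_c(P)$ is nonincreasing in $c$, $E_c(k,k)=\Delta_k$, and $E_1(P)=R(F_P)-R^*$. We will start at level $0$ and pay for each selection step by a small increase in the level. For two pairs, let $X(P,P')$ be the average of the four numbers $D_{uv}$ with $u\in P$ and $v\in P'$.

\begin{lemma}\label{lem:exch}
Let $V\subseteq[K]$ and let $P^\circ$ minimize $E_b$ over $V^2$. For all $P'\in V^2$ and $0\le s\le b$,
\[
E_{b+s}(P^\circ)+2sX(P^\circ,P')\le E_{b-s}(P').
\]
The same holds when $(\Delta_i)$ and $(D_{ij})$ are replaced by arbitrary real numbers.
\end{lemma}
\begin{proof}
Both sides are affine in $s$, and the case $s=0$ is the definition of $P^\circ$. Averaging $E_b(P^\circ)\le E_b(u,v)$ over $u\in P^\circ$ and $v\in P'$ gives $E_b(P^\circ)\le\frac12(\Delta(P^\circ)+\Delta(P'))-bX(P^\circ,P')$. Multiply by $2$ and subtract $\Delta(P^\circ)$ to get the case $s=b$.
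\end{proof}

Fix $c\ge0$ and $\eta>0$ with $c+8\eta\le1$. Suppose that any two distinct experts $i,j\in V$ are queried together in $n$ rounds. These rounds may depend on $\{i,j\}$. Let $\hat U_{ij}$ and $\hat D_{ij}$ be the averages of $l(F_i,Y)-l(F_j,Y)$ and of $J(F_i,F_j,Y)$ over them, with $\hat U_{ii}=\hat D_{ii}=0$. Put
\[
\hat W_{ij}=\hat U_{ij}+2\eta\hat D_{ij},\qquad
\hat G(P,P')=\frac14\sum_{u\in P,\,v\in P'}\hat W_{uv}-(c+7\eta)\hat D(P)+(c+\eta)\hat D(P').
\]
The \emph{$(c,\eta)$-match} on $V$ returns a pair $\hat P$ that minimizes $\max_{P'\in V^2}\hat G(P,P')$ over $P\in V^2$.

\begin{theorem}\label{thm:match}
Under Assumption~\ref{ass}, for every $x>0$, with probability at least $1-e^{-x}$,
\[
E_{c+8\eta}(\hat P)\le\min_{P\in V^2}E_c(P)+\frac{8B\,(x+\log(2|V|^2))}{\eta n}.
\]
\end{theorem}
\begin{proof}
Let $r=B(x+\log(2|V|^2))/(\eta n)$. By Lemma~\ref{lem:conc} and a union bound, with probability at least $1-e^{-x}$, all $i,j\in V$ satisfy
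\[
|\hat D_{ij}-D_{ij}|\le\eta D_{ij}+r,\qquad -2r\le\hat W_{ij}-(\Delta_i-\Delta_j)\le4\eta D_{ij}+2r.
\]
Hence, for all $P,P'\in V^2$,
\[
E_{c+8\eta}(P)-E_c(P')-4r\le\hat G(P,P')\le E_{c+6\eta}(P)-E_{c+2\eta}(P')+4\eta X(P,P')+4r.
\]
Lemma~\ref{lem:exch} with $b=c+4\eta$ and $s=2\eta$ gives a pair $P^\circ$ with $\max_{P'}\hat G(P^\circ,P')\le4r$. So $\hat G(\hat P,P')\le4r$ for all $P'$, and the left inequality finishes the proof.
\end{proof}

With $V=[K]$, $c=0$ and $\eta=1/8$, this gives excess risk at most $64B\log(2K^2/\delta)/T$ under full information. What we need below is that $\hat P$ competes with every \emph{pair} in $V$.

\section{Two or more queries per round ($m\ge2$, $p=2$)}\label{sec:ko}

Let $\mu=\lfloor m/2\rfloor$ and $w_r=1/((r+1)(r+2))$, so that $\sum_{r\ge0}w_r=1$. A \emph{sweep} over $M$ pairs queries each of them once. It handles $\mu$ pairs per round and takes $\lceil M/\mu\rceil$ rounds. Each routine of Algorithm~\ref{alg:ko} receives a real budget $\theta>0$ and uses at most $\theta$ fresh rounds. A match without data returns an arbitrary pair of its experts.

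\begin{algorithm}[ht]
\caption{Knockout tournament between pairs}\label{alg:ko}
\begin{description}
\item[$\rt{Halve}(\cL,\theta,c,\eta)$.] Split the list of pairs $\cL$ into groups of two entries; a leftover entry is kept. Each group involves at most four experts, and so at most six pairs of distinct experts. Make $\lfloor\theta/(3|\cL|/\mu+1)\rfloor$ sweeps over all these pairs. Replace each group by the winner of the $(c,\eta)$-match on its experts.
\item[$\rt{Reduce}(\cL,\theta,c)$.] For $r=0,1,\dots$, as long as $|\cL|>\mu$: set $\cL\gets\rt{Halve}(\cL,w_r\theta,c,w_r/128)$ and then $c\gets c+w_r/16$. Return $\cL$.
\item[$\rt{Final}(\cL,\theta,c)$,] for $|\cL|\le\mu$. Query all experts that occur in $\cL$ for $\lfloor\theta\rfloor$ rounds. Return the winner of the $(c,1/128)$-match on them.
\item[$\rt{Knockout}(S,\theta)$.] Let $\cL=\rt{Reduce}(((k,k))_{k\in S},\theta/2,0)$. Return $\rt{Final}(\cL,\theta/2,1/16)$.
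\end{description}
\end{algorithm}

\begin{theorem}[Instance independent bound]\label{thm:ko}
Let Assumption~\ref{ass} hold, $2\le m\le K$ and $T\ge1$. Let $\hat P=\rt{Knockout}([K],T)$. For every $\delta\in(0,1/2]$, with probability at least $1-\delta$,
\[
R(F_{\hat P})\le R^*+CB\,\frac{(K/m)\log(1/\delta)+\log K}{T}.
\]
\end{theorem}

\paragraph{Proof sketch.} Only one match per stage has to succeed, namely the one that contains the best entry of the list. At stage $r$ it has about $2^rw_rmT/K$ observations per pair. It raises the level by $w_r/16$ and adds an error of order $2^{-r}w_r^{-2}(r+\log(1/\delta))BK/(mT)$. Both series converge. The full proof is in Appendix~\ref{app:ko}.

\begin{remark}
For $m=2$ the bound is $CBK\log(1/\delta)/T$. The algorithm uses neither $B$ nor $\delta$. Integrating the tail therefore gives expected excess risk at most $CB(K/m+\log K)/T$. If $T$ is unknown, as in \cite{SB21}, one can run the algorithm with budgets $1,2,4,\dots$ and return the last completed output. This only changes $C$. The same device applies to Theorem~\ref{thm:gap}.
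\end{remark}

\section{Instance dependent bound and budgeted setting}\label{sec:gap}

To adapt to the gaps, we discard experts by comparing them with a good \emph{pivot} expert. Along the way we keep \emph{records} $(P,\nu)$, each made of a pair and a positive weight. All records enter a last tournament. Let $\phi_x(S)=x|S|/m+x+\log m$. We use four routines.

\begin{description}
\item[$\rt{Pivot}(S,\theta)$.] Compute $P=\rt{Knockout}(S,\theta)$, record $(P,\theta)$, and return the first member of $P$.

\item[$\rt{Filter}(S,a,\theta,x)$,] for $a\in S$. Sweep over the pairs $(a,k)$, $k\in S$, until the next sweep would exceed a total of $\theta$ rounds. After the $n$th sweep, remove from $S$ every $k$ with $n\hat W_{ak}<-32Bx$, where $\hat W$ is computed from these $n$ sweeps with $\eta=1/16$. At the end, record each queried pair $(a,k)$, with the number of its sweeps as weight. Return $S$.

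\item[$\rt{Race}(S,a,\theta,x)$,] for $a\in S$ and an integer $x$. Let $S_0=\rt{Filter}(S,a,\theta,x)$. For $t=0,\dots,x+1$:
\begin{enumerate}
\item[(i)] set $\theta_t=\theta$ if $t\le1$, and $\theta_t=2^{t-1}\theta\,\phi_x(S_t)/\phi_x(S_1)$ otherwise;
\item[(ii)] leave the loop if $\theta_0+\dots+\theta_t>3\theta$;
\item[(iii)] set $a_t=\rt{Pivot}(S_t,\theta_t)$ and $S_{t+1}=\rt{Filter}(S_t,a_t,\theta_t,x)$.
\end{enumerate}
Return the last pivot.

\item[$\rt{Playoff}(\Theta)$.] For $s\ge0$, let $\cL_s$ list the pairs of the records with weight in $(2^{-s-1}\Theta,2^{-s}\Theta]$, and let $v_s$ be the total weight of these records. Replace each nonempty $\cL_s$ by $\rt{Reduce}(\cL_s,v_s/\mu,1/4)$. Start with an empty list $\cL$. For $s$ decreasing from the largest nonempty class to $0$, append $\cL_s$ to $\cL$ and set
\[
\cL\gets\rt{Halve}\Big(\cL,\ w_s\Theta,\ \tfrac5{16}+\tfrac1{16}\textstyle\sum_{r>s}w_r,\ w_s/128\Big).
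\]
Return $\rt{Final}(\cL,\Theta,3/8)$.
\end{description}

\begin{algorithm}[ht]
\caption{Gap-adaptive aggregation}\label{alg:gap}
\textbf{Input:} $T,m,\delta,B$. Set $\Theta=\lfloor T/34\rfloor$; if $\Theta=0$, return any expert. Set $x_0=\lceil2\log(1/\delta)\rceil+12$, $x_j=(j+1)x_0$ and $k_j=4^jx_j$. Let $j_{\max}$ be the largest $j\ge1$ with $k_j\le K$, or $0$ if there is none.
\begin{enumerate}
\item Start from any expert $a$. For $j=j_{\max},\dots,0$: form $S$ by including each expert independently with probability $4^{-j}$, add $a$ to $S$, and set $a\gets\rt{Race}(S,a,2^{-j}\Theta,x_j)$.
\item Let $V=\rt{Filter}([K],a,\Theta,x_0)$.
\item If $|V|>m$, let $P_1=(a,a)$. Otherwise query all of $V$ for $\Theta$ rounds, and let $P_1$ minimize $\frac12(\hat R_i+\hat R_j)-\frac1{16}\hat D_{ij}$ over $(i,j)\in V^2$, where $\hat R$ is the empirical risk.
\item Let $P_2=\rt{Playoff}(\Theta)$.
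\item Return $\hat F=F_{\hat P}$, where $\hat P$ is the only entry of $\rt{Halve}((P_1,P_2),\Theta,7/16,1/128)$.
\end{enumerate}
\end{algorithm}

A race takes at most $7\theta$ rounds, so steps 1 and 2 take at most $15\Theta$. Each record has weight at most $\Theta$, and the weights sum to at most $15\mu\Theta$. Step 4 therefore takes at most $17\Theta$ rounds, and the whole algorithm at most $34\Theta\le T$.

\begin{theorem}[Instance dependent bound]\label{thm:gap}
Let Assumption~\ref{ass} hold, $2\le m\le K$ and $\delta\in(0,1/2]$. For every $\epsilon\ge0$, if
\[
T\ge C\,\cT_m(g,\delta),
\]
then the output of Algorithm~\ref{alg:gap} satisfies $R(\hat F)\le R^*+\epsilon$ with probability at least $1-\delta$.
\end{theorem}

\paragraph{Proof sketch.} Suppose that some record $(P,\nu)$ has $D(P)$ much larger than $\Delta(P)$ plus the statistical error at sample size $\nu$. Then $F_P$ beats the best expert by a margin, and the playoff returns a pair with nonpositive excess risk. Otherwise, all comparisons in the filters obey a Bernstein condition, and expert $k$ is removed after about $Bx/\Delta_k$ sweeps. A union bound over all scales of the gaps would now cost an iterated logarithm. Subsampling avoids this. Each race inherits a pivot so good that only $\mathcal O(x_j)$ scales remain, and a union bound over these costs nothing. The full proof is in Appendix~\ref{app:gap}.

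\begin{corollary}[Budgeted setting]\label{cor:bud}
Let Assumption~\ref{ass} hold and $\delta\in(0,1/2]$. Run Algorithm~\ref{alg:gap} with $m=2$ and $T=\lfloor Q/2\rfloor$. For every $\epsilon\ge0$, if
\[
Q\ge C\log(1/\delta)\sum_{k=1}^K\frac B{g_k},
\]
then $R(\hat F)\le R^*+\epsilon$ with probability at least $1-\delta$.
\end{corollary}
\begin{proof}
We have $\log(k/\delta)/g_k\le k\log(1/\delta)/g_k\le\log(1/\delta)\sum_i1/g_i$. Apply Theorem~\ref{thm:gap}.
\end{proof}

\begin{remark}
The bounds of \cite{SB21} are stated in terms of $\Lambda_k=\max\{L^2d_k^2/\Delta_k^2,\,B/\Delta_k\}$, where $d_k$ is the $L_2$ distance from $F_k$ to the nearest optimal expert. Let $\Lambda^*$ be the largest finite $\Lambda_k$, and let $H=\sum_k\min\{\Lambda_k,\Lambda^*,B/\epsilon\}$. For excess risk $\mathcal O(\epsilon)$, their budgeted algorithm needs $\mathcal O(H\log(KH/\delta))$ queries and makes up to $K$ of them per round. With two queries per round, their bound grows by a further factor of order up to $K$. We always have $\sum_kB/g_k\le H$. Corollary~\ref{cor:bud} thus improves both bounds: it removes the terms $d_k^2/\Delta_k^2$, the additional logarithms, and the cost of using only two queries per round.
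\end{remark}

\section{Lower bounds}\label{sec:low}

In this section $l$ is the squared loss on $[0,1]$, so $B=16$. Strategies may be randomized and may return any convex combination of the $K$ experts. Fix
\[
0<u_1=u_2\le u_3\le\dots\le u_K\le1/32\qquad\text{and}\qquad 0\le\epsilon\le u_1 .
\]
Let $\mathcal P(u)$ be the set of distributions whose sorted gaps satisfy $\Delta_k\ge u_k$ for all $k\ge2$. On this class $g_k\ge u_k$ for all $k$, so $C\,\cT_m(u,\delta)$ rounds suffice by Theorem~\ref{thm:gap}. This cannot be improved, even with knowledge of $u$, $\epsilon$ and $\delta$.

\begin{theorem}\label{thm:low}
Let $\delta\in(0,1/8]$. Suppose that a strategy satisfies $R(\hat F)\le R^*+\epsilon$ with probability at least $1-\delta$ for every distribution in $\mathcal P(u)$.
\begin{enumerate}
\item[(a)] If it makes at most $Q$ queries in total, then $Q\ge C^{-1}\log(1/\delta)\sum_k1/u_k$.
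\item[(b)] If it uses $T$ rounds of at most $m$ queries, then $T\ge C^{-1}\cT_m(u,\delta)$.
\end{enumerate}
\end{theorem}

Take $u_k=\epsilon$ for all $k$ and combine with Theorem~\ref{thm:ko}. For all $2\le m,p\le K$, $T\ge1$ and $\delta\le1/8$, the minimax excess risk at confidence $1-\delta$ is, up to absolute constants,
\[
\min\Big\{1,\ \frac{(K/m)\log(1/\delta)+\log K}{T}\Big\}.
\]

Unlike Algorithm~\ref{alg:ko}, Algorithm~\ref{alg:gap} takes $\delta$ as an input. This is necessary, for the reason found in \cite{CarL} for best arm identification.

\begin{proposition}\label{prop:delta}
Suppose that a strategy that does not depend on $\delta$ has the guarantee of Corollary~\ref{cor:bud} for $\epsilon=0$ and all $Q$ and $\delta$, with a factor $A$ in place of $C$. Then $A\ge(\log K)/4096$.
\end{proposition}

\section{Conclusion}

For $m,p\ge2$, the number of rounds needed to compete with the best expert is given by \eqref{eq:T} up to absolute constants. Predicting with more than two experts does not improve it. Under a total budget, neither does querying more than two experts at a time. Optimality is meant over the class of distributions with a given lower bound on the gaps; a particular distribution can be easier, for example when averaging beats the best expert by a wide margin. We have not tried to optimize the constants, and they are large.

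\appendix
\bigskip
\noindent{\bf\Large Appendix: proofs}

\section{Notation}

In Appendices~\ref{app:ko} and~\ref{app:gap} we use the following conventions.
\begin{itemize}
\item The loss is rescaled so that $B=1$. Then $\Delta_k$ and $D_{ij}$ lie in $[0,1]$, and $|E_c|\le1$.
\item For a list of pairs, $E_c(\cL)=\min_{P\in\cL}E_c(P)$.
\item For $S\subseteq[K]$, $N_S(\lambda)=|\{k\in S:\Delta_k<\lambda\}|$.
\item A statement about a call to a routine is conditional on everything that precedes the call. Its arguments, and the parameters in the statement, may depend on that past.
\end{itemize}
We often use $m/3\le\mu\le m/2$. We never use independence between different pairs.

\section{Some preliminary results}

\begin{lemma}\label{lem:loss}
Assumption~\ref{ass} holds in each of the following cases.
\begin{enumerate}
\item[(i)] Each $l(\cdot,y)$ is $L$-Lipschitz, each $l(\cdot,y)-\frac{\rho^2}2\|\cdot\|^2$ is convex, and $B=8L^2/\rho^2$.
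\item[(ii)] Each $e^{-\beta l(\cdot,y)}$ is concave, each $l(\cdot,y)$ has oscillation at most $b$, and $B=16\max\{b,1/\beta\}$.
\item[(iii)] $l$ is the squared loss on $[0,1]$, and $B=16$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $d=l(z,y)-l(z',y)$ and $J=J(z,z',y)$. In case (i), $\rho^2\|z-z'\|^2/8\le J\le L\|z-z'\|/2$. So $|d|\le L\|z-z'\|\le4L^2/\rho^2$ and $d^2\le BJ$. In case (ii), exp-concavity also holds with the smaller parameter $\beta'=16/B$. Since $\beta'|d|\le1$, we get $J\ge\log\cosh(\beta'd/2)/\beta'\ge\beta'd^2/16$. In case (iii), $J=(z-z')^2/4$ and $|d|\le2|z-z'|$.
\end{proof}

\section{A concentration result}

\begin{lemma}\label{lem:conc}
Let Assumption~\ref{ass} hold and $\eta\in(0,1/2]$. Suppose that $i$ and $j$ are queried together in a sequence of rounds, each chosen on the basis of the past. There is a random variable $\xi\ge0$ with $\PP(\xi>x)\le4e^{-x}$ for all $x\ge0$ and with the following property. For every $n$, the estimates built on the first $n$ of these rounds satisfy, with $r=B\xi/(\eta n)$,
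\[
|\hat D_{ij}-D_{ij}|\le\eta D_{ij}+r,\qquad -2r\le\hat W_{ij}-(\Delta_i-\Delta_j)\le4\eta D_{ij}+2r,
\]
and the same holds with $i$ and $j$ exchanged.
\end{lemma}
\begin{proof}
Take $B=1$. Let $Z$ be one of the four variables $\pm(l(F_i,Y)-l(F_j,Y))$ and $\pm J(F_i,F_j,Y)$. By Assumption~\ref{ass}, $|Z|\le1$ and $\EE Z^2\le D_{ij}$. Since $e^v\le1+v+v^2$ for $|v|\le1$, we have $\EE e^{\eta Z}\le\exp(\eta\EE Z+\eta^2D_{ij})$. Thus
\[
\exp\Big(\eta\sum_{t\le n}(Z_t-\EE Z)-n\eta^2D_{ij}\Big),\qquad n\ge0,
\]
is a nonnegative supermartingale that starts at $1$. Let $e^\xi$ be the supremum of these four processes. Ville's maximal inequality gives the tail bound. By the definition of $\xi$, both $|\hat U_{ij}-(\Delta_i-\Delta_j)|$ and $|\hat D_{ij}-D_{ij}|$ are at most $\eta D_{ij}+r$. So $\hat W_{ij}-(\Delta_i-\Delta_j)$ lies between $\eta(1-2\eta)D_{ij}-(1+2\eta)r$ and $\eta(3+2\eta)D_{ij}+(1+2\eta)r$.
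\end{proof}

\section{Proof of Theorem~\ref{thm:ko}}\label{app:ko}

\begin{lemma}\label{lem:ko}
Let $x\ge1$. Each of the following holds with probability at least $1-e^{-x}$, provided that the level on the left is at most $1$:
\begin{align}
E_{c+8\eta}(\rt{Halve}(\cL,\theta,c,\eta))&\le E_c(\cL)+Cx\,\frac{|\cL|/m+1}{\eta\theta},\label{eq:halve}\\
E_{c+1/16}(\rt{Reduce}(\cL,\theta,c))&\le E_c(\cL)+C\,\frac{x|\cL|}{m\theta},\label{eq:reduce}\\
E_{c+1/16}(\rt{Final}(\cL,\theta,c))&\le E_c(\cL)+C\,\frac{x+\log m}{\theta}.\label{eq:final}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{eq:halve}, fix an entry of $\cL$ that minimizes $E_c$. If it is the leftover entry, there is nothing to prove. Otherwise let $n=\theta/(3|\cL|/\mu+1)$. If $n<1$, the bound follows from $|E_c|\le1$. If $n\ge1$, apply Theorem~\ref{thm:match} to the group of that entry, with $|V|\le4$ and $\lfloor n\rfloor\ge n/2$ observations. The same argument with $|V|\le m$ and $n=\theta$ gives \eqref{eq:final}.

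For \eqref{eq:reduce}, let $N=|\cL|$. If stage $r$ is executed, its list has length $N_r=\lceil N2^{-r}\rceil>\mu$. So $N_r\le2N2^{-r}$ and $N_r/m+1\le4N_r/m$. Apply \eqref{eq:halve} at stage $r$ with $x+r+1$ in place of $x$. The failure probabilities sum to less than $e^{-x}$. The level rises by at most $\sum_rw_r/16=1/16$. The errors sum to at most
\[
\frac{CN}{m\theta}\sum_{r\ge0}\frac{x+r+1}{2^rw_r^2}\le\frac{C'xN}{m\theta}.\qedhere
\]
\end{proof}

By \eqref{eq:reduce} and \eqref{eq:final}, for $x\ge1$ and with probability at least $1-2e^{-x}$,
\begin{equation}\label{eq:ko}
E_{1/8}(\rt{Knockout}(S,\theta))\le\min_{k\in S}\Delta_k+C\,\frac{\phi_x(S)}\theta .
\end{equation}
Take $S=[K]$, $\theta=T$ and $x=\log(2/\delta)$. Since $R(F_{\hat P})-R^*=E_1(\hat P)\le E_{1/8}(\hat P)$, Theorem~\ref{thm:ko} follows.\qed

\section{Proof of Theorem~\ref{thm:gap}}\label{app:gap}

Put $\zeta=(\log m)/\Theta$.

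\subsection{The playoff}

\begin{lemma}\label{lem:playoff}
There is an absolute constant $C_1$ with the following property. For any record $(P,\nu)$ fixed before step 4, with probability at least $1-3e^{-x_0}$,
\[
E_{7/16}(P_2)\le E_{1/4}(P)+C_1(x_0/\nu+\zeta).
\]
\end{lemma}
\begin{proof}
Let $s$ be the class of the record, so that $2^s/\Theta\le1/\nu$. Before the reduction, $v_s\ge|\cL_s|2^{-s-1}\Theta$. By \eqref{eq:reduce}, the reduced list satisfies $E_{5/16}(\cL_s)\le E_{1/4}(P)+Cx_02^s/\Theta$.

By induction, every call to \rt{Halve} in the merging loop receives at most $2\mu$ entries and returns at most $\mu$. Apply \eqref{eq:halve} to the calls with index $r=s,\dots,0$, taking $x=x_0+r+1$. The output level of each call is the input level of the next, and the last output level is $3/8$. The errors sum to at most
\[
C\sum_{r\le s}\frac{x_0+r+1}{w_r^2\Theta}\le\frac{C'x_0(s+1)^6}\Theta\le\frac{C''x_02^s}\Theta .
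\]
Finally, \eqref{eq:final} leads to level $7/16$ and adds $C(x_0/\Theta+\zeta)$. Each of these three parts fails with probability at most $e^{-x_0}$.
\end{proof}

Call a record $(P,\nu)$ \emph{decisive} if $E_{1/4}(P)<-C_1(x_0/\nu+\zeta)$. This notion is used only in the analysis. If a decisive record exists, Lemma~\ref{lem:playoff} gives $E_{7/16}(P_2)\le0$. The next lemmas deal with the other case.

\subsection{Pivots and filters}

\begin{lemma}\label{lem:pf}
There is an absolute constant $\kappa\ge2$ such that the following holds for all $x\ge x_0$.
\begin{enumerate}
\item[(a)] With probability at least $1-2e^{-x}$, $\rt{Pivot}(S,\theta)$ creates a decisive record or returns an expert $a$ with
\[
\Delta_a\le\kappa\max\big\{\min_{k\in S}\Delta_k,\ \zeta,\ \phi_x(S)/\theta\big\}.
\]
\item[(b)] Fix a best expert $k^\circ$ of $S$, let $a\in S$, and suppose that
\[
\lambda\ge\kappa\max\{\Delta_a,\zeta\},\qquad \theta\ge\frac{\kappa x}m\sum_{k\in S:\,\Delta_k\ge\lambda}\frac1{\Delta_k}.
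\]
With probability at least $1-8e^{-x}$, $\rt{Filter}(S,a,\theta,x)$ creates a decisive record or returns a set $S'$ with $k^\circ\in S'$ and $|S'|\le2\max\{N_S(\lambda),\mu\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The recorded pair $P$ satisfies $\Delta_a\le2\Delta(P)=4E_{1/8}(P)-2E_{1/4}(P)$. Bound the first term by \eqref{eq:ko}. If the record is not decisive, then $-2E_{1/4}(P)\le2C_1(x/\theta+\zeta)$.

(b) For $k\ne a$, let $\xi_k$ be the variable of Lemma~\ref{lem:conc} for the pair $(a,k)$ and $\eta=1/16$. After $n$ sweeps that involve $k$,
\begin{equation}\label{eq:W}
-32\xi_k\le n\hat W_{ak}-n(\Delta_a-\Delta_k)\le nD_{ak}/4+32\xi_k .
\end{equation}
The pivot is never removed, because $\hat W_{aa}=0$. If $k^\circ\ne a$, then $\Delta_a\ge\Delta_{k^\circ}$, so $k^\circ$ survives when $\xi_{k^\circ}\le x$. This fails with probability at most $4e^{-x}$.

Let $I=\{k\in S:\Delta_k\ge\lambda\}$, which does not contain $a$. The bound on $|S'|$ is trivial if $I$ is empty. Otherwise let $\bar\xi$ be the average of $(\xi_k)_{k\in I}$ with weights proportional to $1/\Delta_k$. The tail bound on $\xi_k$ gives $\EE e^{\xi_k/2}\le4$, and then $\EE e^{\bar\xi/2}\le4$ by convexity. So $\bar\xi\le2x$ except with probability $4e^{-x}$. Assume this, and assume that no record of the call is decisive.

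Suppose that $k\in I$ is still present after $n\ge1$ sweeps. Its record has weight at least $n$ and is not decisive, so
\[
D_{ak}/4\le(\Delta_a+\Delta_k)/2+C_1(x/n+\zeta).
\]
Combine this with \eqref{eq:W} and $n\hat W_{ak}\ge-32x$ to get
\[
n\big(\Delta_k/2-3\Delta_a/2-C_1\zeta\big)\le(C_1+32)(x+\xi_k).
\]
If $\kappa\ge6+4C_1$, the left side is at least $n\Delta_k/4$.

Let $n^*$ be the number of completed sweeps. Let $\tau_k$ be the number of $n\in\{0,\dots,n^*\}$ such that $k$ is present after $n$ sweeps. We have shown that $\tau_k\le C_2(x+\xi_k)/\Delta_k$ for $k\in I$, with $C_2=4C_1+129$. If $\kappa\ge36C_2$, it follows that
\[
\sum_{k\in I}\tau_k\le3C_2x\sum_{k\in I}\frac1{\Delta_k}\le\frac{\mu\theta}4 .
\]
Write $N=N_S(\lambda)$. Sweep number $n^*+1$ did not fit in the budget, so
\[
\theta<\frac1\mu\sum_{k\in S}\tau_k+(n^*+1)\le\frac\theta4+(n^*+1)\frac{N+\mu}\mu .
\]
Every survivor has $\tau_k=n^*+1>3\mu\theta/(4(N+\mu))$. Hence at most $(N+\mu)/3$ elements of $I$ survive, and $|S'|\le N+(N+\mu)/3\le2\max\{N,\mu\}$.
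\end{proof}

\subsection{One race}

Define
\[
\Psi(S,\gamma,x)=\frac xm\sum_{k\in S}\frac1{\max\{\Delta_k,\gamma\}}+\frac{x+\log m}\gamma .
\]

\begin{lemma}\label{lem:race}
Let $x\ge x_0$ be an integer, $a\in S$, and $\gamma'\ge\gamma\ge\max\{\min_{k\in S}\Delta_k,\zeta\}$. Suppose that
\[
\Delta_a\le\kappa\gamma',\qquad \theta\ge4\kappa^4\Psi(S,\gamma,x),
\]
and that $\gamma'\le3\gamma$ or $N_S(\gamma')\le2^x$. With probability at least $1-10(x+3)e^{-x}$, $\rt{Race}(S,a,\theta,x)$ creates a decisive record or returns an expert with gap at most $\kappa\gamma$.
\end{lemma}
\begin{proof}
Write $\Psi=\Psi(S,\gamma,x)$ and $\Phi(\lambda)=2(xN_S(\lambda)/m+x+\log m)$. The function $\Phi$ is nondecreasing, and $|S'|\le2\max\{N_S(\lambda),\mu\}$ implies $\phi_x(S')\le\Phi(\lambda)$. Since $\sum_{i\ge0}\mathbf 1\{\Delta_k<2^i\lambda\}/(2^i\lambda)\le2/\max\{\Delta_k,\lambda\}$, we have
\begin{equation}\label{eq:Phi}
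\sum_{i\ge0}\frac{\Phi(2^i\lambda)}{2^i\lambda}\le4\Psi\qquad\text{for all }\lambda\ge\gamma .
\end{equation}

We apply Lemma~\ref{lem:pf} to the successive calls, with a fixed best expert $k^\circ$ of $S$. There are at most $x+3$ calls of each type, which accounts for the stated probability. Assume that none of these applications fails and that no record is decisive.

The first filter meets the conditions of part (b) with $\lambda=\kappa^2\gamma'$. So $k^\circ\in S_0$ and $\phi_x(S_0)\le\Phi(\kappa^2\gamma')$. Put
\[
\alpha_t=\phi_x(S_t)/\theta_t,\qquad\lambda_t=\kappa^2\max\{\gamma,\alpha_t\}.
\]
If step $t$ is executed and $k^\circ\in S_t$, part (a) gives
\begin{equation}\label{eq:at}
\Delta_{a_t}\le\kappa\max\{\gamma,\alpha_t\}.
\end{equation}
The filter of step $t$ then meets the conditions of part (b) with $\lambda=\lambda_t$, because $\kappa x|S_t|/(m\lambda_t)\le\phi_x(S_t)/\alpha_t=\theta_t$. By induction, every executed step satisfies \eqref{eq:at} and
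\begin{equation}\label{eq:St}
k^\circ\in S_{t+1},\qquad\phi_x(S_{t+1})\le\Phi(\lambda_t).
\end{equation}

We claim that $\alpha_1\le2^x\gamma$. By \eqref{eq:Phi}, $\alpha_0\le4\kappa^2\gamma'\Psi/\theta\le\gamma'/\kappa^2$. So $\lambda_0\le\max\{\kappa^2\gamma,\gamma'\}$. If $\gamma'\le\kappa^2\gamma$, then $\alpha_1\le\Phi(\kappa^2\gamma)/\theta\le\gamma$. Otherwise $\gamma'>3\gamma$, so $N_S(\gamma')\le2^x$ and
\[
\alpha_1\le\frac{\Phi(\gamma')}\theta\le\frac{2^{x+1}(x+\log m)}\theta\le\frac{2^{x+1}\gamma\Psi}\theta\le2^x\gamma .
\]
This proves the claim.

For $t\ge1$, the definition of $\theta_t$ gives $\alpha_t=2^{1-t}\alpha_1$. Let $t^*$ be the first $t\ge1$ with $2^{1-t}\alpha_1\le\gamma$. By the claim, $t^*\le x+1$. If $2\le t\le t^*$ and step $t-1$ was executed, then $\lambda_{t-1}=2\kappa^2\alpha_t$, and \eqref{eq:St} gives
\[
\theta_t=\frac{\phi_x(S_t)}{\alpha_t}\le2\kappa^2\,\frac{\Phi(\lambda_{t-1})}{\lambda_{t-1}} .
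\]
These values $\lambda_{t-1}$ exceed $\gamma$ and halve at each step. By \eqref{eq:Phi}, the corresponding $\theta_t$ sum to at most $8\kappa^2\Psi\le\theta$. Hence the loop is not left before step $t^*$ is completed. The last executed step therefore has $\alpha_t\le\gamma$, and \eqref{eq:at} finishes the proof.
\end{proof}

\subsection{Conclusion}

There is nothing to prove if $\epsilon\ge1$, so assume $\epsilon<1$. Then $g_k\le1$ and $\cT_m(g,\delta)\ge\log2$. We may thus assume $\Theta\ge C_3\cT_m(g,\delta)$, with $C_3$ as large an absolute constant as we need.

\paragraph{Step 1.} Note that $\mu+1\le m\le K$. With the convention $\Delta_k=1$ for $k>K$, put
\[
\gamma_0=\frac{g_{\mu+1}}{8\kappa},\qquad\gamma_j=\max\{\Delta_{k_j},3^j\gamma_0\}\quad(j\ge1),\qquad\Psi_0=\Psi([K],\gamma_0,x_0).
\]
We have $\max\{\Delta_k,\gamma_0\}\ge g_k/(8\kappa)$, $x_0\le C\log(1/\delta)$ and $\log m\le2\log(\mu+1)$. So $\Psi_0\le C\cT_m(g,\delta)$. For large $C_3$ this gives $\Theta\ge24\kappa^4\Psi_0$, and in particular $\zeta\le\gamma_0$.

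We show by downward induction that, after stage $j$, a decisive record exists or $\Delta_a\le\kappa\gamma_j$. Initially $\Delta_a\le1\le\gamma_{j_{\max}+1}$. It remains to check the hypotheses of Lemma~\ref{lem:race} at stage $j$, with $\gamma=\gamma_j$, $\gamma'=\gamma_{j+1}$ and $x=x_j$.

If $\gamma_{j+1}>3\gamma_j$, then $\gamma_{j+1}=\Delta_{k_{j+1}}$, and so
\[
N_S(\gamma_{j+1})\le k_{j+1}=4^{j+1}(j+2)x_0\le(8x_0)^{j+1}\le2^{x_j}.
\]
For $j=0$ we have $S=[K]$, and the other hypotheses are immediate.

Let $j\ge1$, so that $k_j\le K$. The random sample misses all of $1,\dots,k_j$ with probability at most $\exp(-4^{-j}k_j)=e^{-x_j}$. Otherwise $\min_{k\in S}\Delta_k\le\gamma_j$. Next, let $Z$ be the sum of $\gamma_j/\max\{\Delta_k,\gamma_j\}$ over the sampled experts. It is a sum of independent variables in $[0,1]$, and $\EE Z\ge4^{-j}k_j=x_j$. From $\EE e^Z\le e^{(e-1)\EE Z}$ we get $Z\le3\EE Z$, except with probability $e^{-x_j}$. Adding $a$ increases the sum by at most $1\le\EE Z$. Therefore
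\[
\sum_{k\in S}\frac1{\max\{\Delta_k,\gamma_j\}}\le4\cdot4^{-j}\sum_{k=1}^K\frac1{\max\{\Delta_k,\gamma_0\}} .
\]
Together with $\gamma_j\ge3^j\gamma_0$, this gives $\Psi(S,\gamma_j,x_j)\le4(j+1)3^{-j}\Psi_0\le6\cdot2^{-j}\Psi_0$. So $2^{-j}\Theta\ge4\kappa^4\Psi(S,\gamma_j,x_j)$, as required.

Since $x_0\ge12$, the induction fails with probability at most
\[
\sum_{j\ge0}(10x_j+32)e^{-x_j}\le\sum_{j\ge0}e^{-x_j/2}\le2e^{-x_0/2}.
\]

\paragraph{Steps 2 and 3.} Suppose that step 1 ends with $\Delta_a\le\kappa\gamma_0=g_{\mu+1}/8$ and no decisive record. To filter at the threshold $g_{\mu+1}$, we need this bound with a smaller constant. The argument of step 1 used only that $\gamma_0/g_{\mu+1}$ is an absolute constant in $(0,1]$. After enlarging $C_3$, we may therefore run it with $\gamma_0=g_{\mu+1}/(8\kappa^2)$ instead. We do so from now on, and obtain
\[
\max\{\Delta_a,\zeta\}\le g_{\mu+1}/(8\kappa).
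\]
Lemma~\ref{lem:pf}(b) now applies to step 2 with $\lambda=g_{\mu+1}$ and $k^\circ=1$; its budget condition holds because $\Theta\ge\kappa\Psi_0$. Except with probability $8e^{-x_0}$, a decisive record is created, or $1\in V$ and $|V|\le2\max\{N_{[K]}(g_{\mu+1}),\mu\}$. In the second case we claim that, except with probability $3e^{-x_0}$,
\begin{equation}\label{eq:P1}
E_{7/16}(P_1)\le g_1/8 .
\end{equation}

Suppose first that $|V|>m$. Then $N_{[K]}(g_{\mu+1})>\mu$, that is, $\Delta_{\mu+1}<g_{\mu+1}$. So $g_{\mu+1}=g_1$, and $E_{7/16}(a,a)=\Delta_a\le g_1/8$.

Suppose now that $|V|\le m$. For $i<j$ in $V$, let $\xi_{ij}$ be the variable of Lemma~\ref{lem:conc} for the rounds of step 3 and $\eta=1/16$. We have $\xi_{ij}\le x_0+3\log j$ for all $i<j$, except with probability $4e^{-x_0}\sum_{j\ge2}j^{-2}\le3e^{-x_0}$. Write $P_1=(i,j)$ and $k=\max\{i,j\}$. Apply Lemma~\ref{lem:exch} to the empirical quantities, with $b=s=1/16$ and $P'=(1,1)$. It gives
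\[
\tfrac12(\hat W_{i1}+\hat W_{j1})\le\tfrac18\hat D_{ij}.
\]
By Lemma~\ref{lem:conc}, $\Delta(P_1)\le\frac{17}{128}D(P_1)+3r$, where $r=16(x_0+3\log k)/\Theta$. For large $C_3$, the second term of \eqref{eq:T} gives $r\le g_k/48\le(2\Delta(P_1)+g_1)/48$. Thus $\frac78\Delta(P_1)\le\frac{17}{128}D(P_1)+g_1/16$, which implies \eqref{eq:P1}.

\paragraph{Steps 4 and 5.} If a decisive record exists, Lemma~\ref{lem:playoff} applied to the first one gives $E_{7/16}(P_2)\le0$. Otherwise \eqref{eq:P1} holds. In both cases, \eqref{eq:halve} with $x=x_0$ gives
\[
E_{1/2}(\hat P)\le g_1/8+Cx_0/\Theta\le g_1/4
\]
for large $C_3$. The total failure probability is at most $2e^{-x_0/2}+15e^{-x_0}\le3e^{-x_0/2}\le\delta$. Finally,
\[
R(\hat F)-R^*=E_1(\hat P)=2E_{1/2}(\hat P)-\Delta(\hat P)\le g_1/2-\Delta(\hat P).
\]
If $g_1=\epsilon$, this is at most $\epsilon$. Otherwise $g_1=\Delta_+$. Then either $\Delta(\hat P)\ge\Delta_+/2$ and the bound is nonpositive, or $\Delta(\hat P)=0$ and $E_1(\hat P)=-D(\hat P)\le0$.\qed

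\section{Proof of lower bounds}

In this section the experts are not numbered in order of risk. The first construction improves one expert at a time, as in bandit lower bounds \cite{MT}. The second is a version of the usual one for aggregation \cite{Tsybakov}.

\subsection{Proof of Theorem~\ref{thm:low}(a)}

Under $\PP_0$, let $Y=0$ and $F_i=\sqrt{1/2+u_i}$ for all $i$. Under $\PP_k$, for $k\in[K]$, make one change: $F_k$ is replaced by $0$ with probability $q_k=16u_k\le1/2$. Then $R(F_k)=(1-q_k)(1/2+u_k)\le1/2-7u_k$. Every other expert $i$ has gap at least $\max\{u_i,u_k\}$, so $\PP_k\in\mathcal P(u)$.

Consider a convex combination with weight $\omega_k\le1/2$ on expert $k$. Its value is at least $1/\sqrt2$ when $F_k\ne0$, and at least $1/\sqrt8$ otherwise. Its excess risk under $\PP_k$ is therefore at least
\[
\frac{1-q_k}2+\frac{q_k}8-(1-q_k)\Big(\frac12+u_k\Big)>u_k\ge\epsilon .
\]

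Let $f_k$ be the failure probability of the strategy under $\PP_k$. Fix its internal randomness. The run under $\PP_0$ is then deterministic; let $n_k$ be its number of queries to expert $k$, and $\omega$ its output weights. Under $\PP_k$, the same run occurs with probability at least $(1-q_k)^{n_k}\ge e^{-32u_kn_k}$. Hence
\begin{equation}\label{eq:fk}
f_k\ge\EE_0\big[\mathbf 1\{\omega_k\le1/2\}\,e^{-32u_kn_k}\big].
\end{equation}
Let $\pi$ be a probability vector with all entries at most $1/2$. Since $\sum_kn_k\le Q$, the indices with $n_k>4Q\pi_k$ have $\pi$-mass at most $1/4$. At most one index has $\omega_k>1/2$. The remaining indices have mass at least $1/4$, so \eqref{eq:fk} gives
\begin{equation}\label{eq:prior}
\sum_k\pi_kf_k\,e^{128Q\pi_ku_k}\ge\frac14 .
\end{equation}
Take $\pi_k=1/(Hu_k)$ with $H=\sum_i1/u_i$. These entries are at most $1/2$ because $u_1=u_2$. We obtain $\delta e^{128Q/H}\ge1/4$. Since $\delta\le1/8$, this gives $Q\ge H\log(1/\delta)/384$.\qed

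\subsection{Proof of Theorem~\ref{thm:low}(b)}

Part (a) with $Q=mT$ accounts for the first term of $\cT_m(u,\delta)$. Next, $n_1,n_2\le T$ and $\min\{\omega_1,\omega_2\}\le1/2$. So \eqref{eq:fk} gives $2\delta\ge f_1+f_2\ge e^{-32u_1T}$, and $T\ge\log(1/\delta)/(64u_k)$ for every $k$. It remains to show that $T\ge(\log k)/(64u_k)$ for $k\ge2$.

Let $\sigma^2=8u_k\le1/4$, and let $s_1,\dots,s_k$ be independent uniform signs. Put $F_i=1/2+\sigma s_i$ for $i\le k$ and $F_i=1/2+\sqrt{u_i}$ for $i>k$. Given the signs, let $Y$ be Bernoulli with mean $F_j$ under $\mathbb Q_j$, for $j\in[k]$, and with mean $1/2$ under $\mathbb Q_0$.

Under $\mathbb Q_j$, the excess risk of a convex combination $F$ is $\EE(F-F_j)^2$. The gaps are $2\sigma^2$ for $i\le k$ with $i\ne j$, and $u_i+\sigma^2$ for $i>k$. So $\mathbb Q_j\in\mathcal P(u)$. If $\omega_j\le1/2$, the excess risk is at least $\sigma^2(1-\omega_j)^2\ge2u_k>\epsilon$. Thus the event $A_j=\{\omega_j>1/2\}$ has probability at least $7/8$ under $\mathbb Q_j$.

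The events $A_j$ are disjoint, so some $j$ has $\mathbb Q_0(A_j)\le1/k$. For one fully observed round, the likelihood ratio of $\mathbb Q_j$ to $\mathbb Q_0$ is $1+2\sigma s_j(2Y-1)$, and its second moment under $\mathbb Q_0$ is $1+4\sigma^2$. By the Cauchy--Schwarz inequality,
\[
(7/8)^2\le(1+4\sigma^2)^T/k\le e^{32u_kT}/k .
\]
Since $(7/8)^2k\ge\sqrt k$ for $k\ge2$, the claim follows.\qed

\subsection{Proof of Proposition~\ref{prop:delta}}

Write $\bar k=\max\{k,2\}$. Use the distributions $\PP_k$ above with $u_k=\bar k^2/(32K^2)$ and $\epsilon=0$. Under $\PP_k$,
\[
\sum_i\frac B{g_i}\le\sum_i\frac{16}{\max\{u_i,u_k\}}\le\frac{32\bar k}{u_k}.
\]
The assumed guarantee thus gives $f_k\le\exp(-Qu_k/(32A\bar k))$ for all large $Q$. Apply \eqref{eq:prior} with $\pi_k=1/(h\bar k)$, where $h=\sum_k1/\bar k\ge\log K$:
\[
\frac14\le\sum_k\pi_k\exp\Big(\frac{Qu_k}{\bar k}\Big(\frac{128}h-\frac1{32A}\Big)\Big).
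\]
Letting $Q\to\infty$ forces $128/h\ge1/(32A)$, that is, $A\ge h/4096$.\qed

\end{document}
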